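# Optimal scaling of quantum advantage under distinguishability constraints in multipartite communication

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $N$ senders, each with $n$ equiprobable inputs, who communicate with a receiver that has no input. The cost of a protocol is the product of the senders' distinguishabilities, so the ratio of classical to quantum cost cannot exceed $n^N$. We prove that this ceiling is reached up to a constant factor for every fixed $N\ge2$. In an explicit exclusion task, each quantum message leaks at most twelve bits about an arbitrarily long input, while each classical message must leak all but three bits. This answers a question of Pandit *et al.* with two senders and at the optimal order. For binary inputs, where distinguishability equals antidistinguishability, we show that the largest ratio over all tasks is $2^{N-\Theta(\sqrt N)}$. The classical senders may share randomness and divide the cost unequally, a comparison in which the earlier task based on the Pusey–Barrett–Rudolph theorem gives a ratio of at most two. The quantum senders share neither entanglement nor randomness.

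## I. Introduction

Distributed tasks provide some of the clearest separations between quantum and classical physics [1]. Quantum fingerprinting [2] and hidden matching [3], for example, need exponentially fewer qubits than bits. One can also leave the size of a message free and charge for its *distinguishability*, the best probability of guessing the input from it [4,5]. With one sender and a receiver who has an input, the ratio of classical to quantum distinguishability is unbounded [6]. The exclusion task of Havlíček and Barrett [7] yields a ratio of order $n/\log n$ for $n$ inputs. Perry, Jain and Oppenheim [8] found an infinite separation in the related measure of mutual information.

Pandit, Hazra, Manna, Chaturvedi and Saha [9] extended this framework to $N$ senders and showed that advantages survive when the receiver has no input. Their main asymptotic result uses the Pusey–Barrett–Rudolph (PBR) measurement [10] to obtain a ratio of order $2^N$. It applies to classical senders who share no randomness and all have the same antidistinguishability. They asked whether such a growing advantage is possible with a fixed number of senders.

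Later work has concentrated on message dimension. Renner [11] proved that simulating joint measurements requires a large message from at least one sender, in a task where the receiver has an input. Manna and Saha [12] obtained a ratio of biases exponential in $N$ for one-bit messages and no receiver input. Older results on simultaneous messages also bear on the question. For two senders with $\ell$-bit inputs, hidden matching separates $O(\log\ell)$ qubits from $\Omega(\sqrt\ell)$ bits [3]. Arrazola and Touchette [13] proved the same gap in information leakage for equality, when the senders share no randomness. These results already point to an unbounded ratio, but they leave it far below the ceiling $n^N$.

In this article we determine the largest ratio $\mathcal R(N,n)$ over all tasks without receiver input, in both natural limits:

$$
\mathcal R(N,n)=\Theta(n^N)\quad\text{for fixed }N\ge2,\qquad
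\mathcal R(N,n)=n^Ne^{-\Theta(\sqrt N)}\quad\text{for fixed }n\ge2 .
$$

The first statement comes from a task with a leakage of at most $12$ bits per quantum sender and at least $\ell-3$ bits per classical sender (Sec. III). The second combines an interferometric exclusion task with a classical simulation of arbitrary quantum protocols (Sec. IV). Section V draws the consequences for ontological models. The Appendix gives a task that tolerates constant error and, for fixed $N$, loses only polylogarithmic factors.

## II. Communication scenario with bounded distinguishability

Write $[n]=\{1,\dots,n\}$. Senders $S_1,\dots,S_N$ receive independent inputs $x_i$, each uniform on a set of size $n$, and send one message each. The receiver outputs $z$ from a finite set. A task is a linear figure of merit

$$
\mathcal S=\sum_{\vec x,z}c_{\vec x,z}\,p(z|\vec x).
$$

In our examples $\mathcal S$ is the probability of winning a game.

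### A. Classical communication

All parties may use a public random variable $\lambda$, which is independent of the inputs and has distribution $\pi_\lambda$. Sender $S_i$ encodes with probabilities $p_i(m|x,\lambda)$. Her distinguishability is

$$
D_i=\sum_\lambda\pi_\lambda D_i^\lambda,\qquad
D_i^\lambda=\frac1n\sum_m\max_x p_i(m|x,\lambda). \tag{1}
$$

This is the convex hull of the strategies without $\lambda$, which is the set whose facets are enumerated in Ref. [9]. Our lower bounds on classical cost hold in particular without shared randomness.

### B. Quantum communication

Sender $S_i$ prepares a state $\rho_{i,x}$ of any finite dimension. The receiver applies one fixed measurement, so $p(z|\vec x)=\mathrm{Tr}[M_z\bigotimes_i\rho_{i,x_i}]$. By semidefinite duality [14], the optimal guessing probability is

$$
D_i=\frac1n\min\{\mathrm{Tr}\,\sigma:\ \sigma\ge\rho_{i,x}\text{ for all }x\}. \tag{2}
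$$

In both theories $1/n\le D_i\le1$. We call $\log_2(nD_i)$ the *leakage* of $S_i$.

### C. Measure of quantum advantage

**Definition 1 (Total distinguishability [9]).** For a task and an attainable target value, $D_C^{\rm total}$ is the infimum of $\prod_iD_i$ over classical strategies that reach at least that value. The quantity $D_Q^{\rm total}$ is defined in the same way for quantum strategies.

**Definition 2 (Maximal advantage).** $\mathcal R(N,n)$ is the supremum of $D_C^{\rm total}/D_Q^{\rm total}$ over all tasks and target values.

Revealing all inputs reproduces any correlation classically, so

$$
\mathcal R(N,n)\le n^N. \tag{3}
$$

A single sender has no quantum advantage, since she can sample the quantum outcome herself and send it.

The antidistinguishability $A_i$ is the best probability of naming a value different from $x_i$. It defines $A_C^{\rm total}$ and $A_Q^{\rm total}$ as above, and $A_i=D_i$ when $n=2$. Since $A_i\ge1-1/n$, the ratio $A_C^{\rm total}/A_Q^{\rm total}$ never exceeds $2^N$. An unbounded ratio at fixed $N$ must therefore be sought in distinguishability.

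## III. The task of excluding from distributed triples

Let $N\ge2$, $n\ge9$ and $q=\lceil n^{1/3}\rceil$. Identify the inputs with $n$ distinct strings $x=(x^{(1)},x^{(2)},x^{(3)})\in[q]^3$.

A *test* is a pair $t=(j,T)$, where $j\in[3]$ is a position and $T\subseteq[q]$ has three elements. The number of tests is $3\binom q3\le(q-1)^3<n$. We may therefore fix a surjection $x\mapsto t(x)$ from inputs to tests.

For every sender $i$ and every test $t=(j,T)$, the receiver outputs a symbol $z_i(t)\in T$. Each sender's input is then checked by the test of the next sender, with $x_{N+1}=x_1$. The parties win if, for all $i$,

$$
z_i(t)\ne x_i^{(j)},\qquad\text{where } t=(j,T)=t(x_{i+1}). \tag{4}
$$

Exclusion from triples is the idea behind Ref. [7], where the receiver is told the triple. Here the triple belongs to another sender, who is charged for revealing it.

**Theorem 1 (Classical bound for distributed triples).** Every classical strategy satisfies, for each $i$,

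$$
\mathcal S\le1-\frac{1-8D_i}{n}. \tag{5}
$$

This holds even if the receiver is given all inputs other than $x_i$.

*Proof.* The inequality is linear, so we may fix $\lambda$. Give the receiver the other inputs, and count only failures of (4) at index $i$. Write $p(m|x)$ for the encoding of $S_i$, and put

$$
w_{m,j}(a)=\sum_{x:\,x^{(j)}=a}p(m|x).
$$

Given the test $(j,T)$, any decoder fails with probability at least $\frac1n\sum_m\min_{a\in T}w_{m,j}(a)$. Each test occurs with probability at least $1/n$, independently of $x_i$. Hence

$$
1-\mathcal S\ge\frac1{n^2}\sum_m\sum_{(j,T)}\min_{a\in T}w_{m,j}(a). \tag{6}
$$

Fix $m$, and let $B_j$ consist of two symbols with the largest weights $w_{m,j}$. For each $a\notin B_j$, the test $(j,B_j\cup\{a\})$ contributes $w_{m,j}(a)$. These tests are distinct, so the inner sum in (6) is at least

$$
\sum_{j}\sum_{a\notin B_j}w_{m,j}(a)\ \ge\sum_{x\notin B_1\times B_2\times B_3}p(m|x)\ \ge\ \sum_xp(m|x)-8\max_xp(m|x).
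$$

By (1), the last expression sums over $m$ to $n-8nD_i$. Substituting in (6) gives (5). ∎

The quantum protocol uses a special case of the criterion of Caves, Fuchs and Schack [15]. We include a short proof.

**Lemma 1.** If unit vectors $\phi_1,\phi_2,\phi_3$ have pairwise overlaps of modulus at most $1/2$, there is a measurement $\{E_l\}_{l=1}^3$ with $\langle\phi_l|E_l|\phi_l\rangle=0$ for all $l$.

*Proof.* Let $\Phi$ have columns $\phi_l$, and put $G=\Phi^\dagger\Phi$. Obtain $G_l$ from $G$ by setting row and column $l$ to zero and the other two diagonal entries to $1/2$. Then $G_l\ge0$ and $\sum_lG_l=G$.

Let $\Phi^+$ be the pseudoinverse. The positive operators $E_l=(\Phi^+)^\dagger G_l\Phi^+$ sum to the projector onto the span of the vectors. Since $0\le G_l\le G$, the support of $G_l$ lies in that of $G$, and so $\Phi^\dagger E_l\Phi=G_l$. The $(l,l)$ entry of this matrix vanishes. Adding the complementary projector to $E_1$ completes the measurement. ∎

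We encode symbols in anticommuting observables, as in Tsirelson's construction [16]. A sender hides her test by supplying one qubit, or *port*, for every possible test and correlating only the correct port with the rest of her message. The receiver processes every port as if it were the correct one. This device is borrowed from instantaneous nonlocal measurement [17] and port-based teleportation [18]. Here it works without error and at a cost independent of the number of ports.

**Theorem 2 (Perfect quantum strategy with constant leakage).** There is a quantum strategy with $\mathcal S=1$ and $D_i\le2^{12}/n$ for every $i$.

*Proof.* Let $(\tau_1,\tau_2,\tau_3)=(X,Y,Z)$ be the Pauli matrices. On $q$ qubits define

$$
\Gamma_a=Z^{\otimes(a-1)}\otimes X\otimes\mathbb I^{\otimes(q-a)},\qquad a\in[q].
$$

These operators are Hermitian and traceless, square to the identity, and anticommute pairwise.

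*States.* A sender uses three data registers $R_j$ and three test registers $R'_j$, each of $q$ qubits. She also uses one port qubit $P_t$ for each test $t$. On the data registers define

$$
\alpha_x=\bigotimes_{j=1}^3\frac{\mathbb I+\Gamma_{x^{(j)}}}{2^q}.
$$

For $t=(j,\{a_1<a_2<a_3\})$, define on the test registers and ports, of total dimension $d'$,

$$
\beta_t=\frac1{d'}\prod_{l=1}^3(\mathbb I+C_l),\qquad C_l=\Gamma_{a_l}^{R'_j}\otimes\tau_l^{P_t}.
$$

The $C_l$ square to the identity. They commute because both tensor factors anticommute. Thus $\beta_t\ge0$.

A product of one or two distinct $C_l$ is traceless on $P_t$. The product of all three acts as $X$ on qubit $a_3$ of $R'_j$, so it is traceless too. Hence $\mathrm{Tr}\,\beta_t=1$.

On input $x$ the sender transmits two copies,

$$
\rho_x=(\alpha_x\otimes\beta_{t(x)})^{\otimes2}.
$$

Each of $\alpha_x$ and $\beta_t$ is at most $8$ times the maximally mixed state on its registers. Therefore $\rho_x$ is at most $8^4=2^{12}$ times the maximally mixed state, and (2) gives $D_i\le2^{12}/n$.

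*Measurement.* For each $i$, the receiver combines the data registers of $S_i$ with the test registers and ports of $S_{i+1}$. Different values of $i$ involve disjoint registers. In each copy he measures the commuting observables

$$
W_{j,a}=\Gamma_a^{R_j}\otimes\Gamma_a^{R'_j},\qquad j\in[3],\ a\in[q].
$$

Call the outcomes $e_{j,a}=\pm1$ in the first copy and $e'_{j,a}=\pm1$ in the second.

For every test $t=(j,\{a_1<a_2<a_3\})$, these outcomes specify three products of Pauli eigenstates,

$$
|\phi_l\rangle=|\tau_l=e_{j,a_l}\rangle\otimes|\tau_l=e'_{j,a_l}\rangle,\qquad l=1,2,3.
$$

Eigenstates of different Pauli matrices have overlap of modulus $1/\sqrt2$, so the $\phi_l$ have pairwise overlaps of modulus $1/2$. The receiver applies the measurement of Lemma 1 to the two copies of $P_t$. On outcome $l$ he sets $z_i(t)=a_l$.

*Correctness.* Let $t=(j,T)$ be the actual test of $S_{i+1}$. If $x_i^{(j)}\notin T$, condition (4) holds automatically.

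Suppose instead that $x_i^{(j)}=a_l$. Each copy is then supported on the $+1$ eigenspaces of $\Gamma_{a_l}^{R_j}$ and of $C_l$. It is therefore supported on the $+1$ eigenspace of their product,

$$
W_{j,a_l}\otimes\tau_l^{P_t}.
$$

This product commutes with every measured $W$, so it keeps the value $+1$ after those measurements. The two copies of $P_t$ are thus left exactly in the state $\phi_l$. Outcome $l$ has probability zero, and (4) holds. ∎

**Corollary 1 (Optimal order for a fixed number of senders).** For all $N\ge2$ and $n\ge9$,

$$
\left(\frac n{2^{15}}\right)^N\le\mathcal R(N,n)\le n^N .
$$

In particular, $\mathcal R(2,n)=\Theta(n^2)$.

*Proof.* At $\mathcal S=1$, Theorem 1 gives $D_C^{\rm total}\ge8^{-N}$ and Theorem 2 gives $D_Q^{\rm total}\le(2^{12}/n)^N$. The upper bound is (3). ∎

We have not optimized the constants. The messages contain $O(n)$ qubits, so the protocol relies on the dimension being unconstrained.

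## IV. The task of excluding distributed sums

We now fix $n$ and let $N$ grow. For small $n$, and especially for the binary inputs of Ref. [9], Corollary 1 gives no advantage.

The PBR task does not give a growing ratio in the sense of Definition 1 either. There the receiver must name a string different from $\vec x\in\{0,1\}^N$. He succeeds with certainty if one sender reveals her bit and the others are silent. Thus $A_C^{\rm total}\le2^{1-N}$, and $A_C^{\rm total}/A_Q^{\rm total}\le2$.

Requiring equal $A_i$ does not help when randomness is shared, because choosing the revealing sender at random gives $A_i=(1+1/N)/2$ for all $i$. Neither observation contradicts Ref. [9], whose theorem excludes these strategies. They show that we need a task in which almost every sender must reveal her input in every run.

Let $N$ be even, and let $M$ be the power of two with $N\le M<2N$. Let $H$ be the $M\times M$ Sylvester–Hadamard matrix, so that $H$ has entries $\pm1$ and $H/\sqrt M$ is orthogonal. Fix a positive even integer $s$. For binary inputs $x_i=\pm1$, put

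$$
h_b(\vec x)=\sum_{i=1}^NH_{bi}x_i,\qquad b\in[M].
$$

The receiver outputs a pair $(b,v)$ with $v\in\{-s,0,s\}$ and wins if

$$
h_b(\vec x)\ne v. \tag{7}
$$

This is an exclusion analogue of Aaronson's Fourier fishing [19].

For general $n$, write the inputs $0,\dots,n-1$ with $r=\lceil\log_2n\rceil$ binary digits, read as signs. Both signs occur in each position. The parties play (7) once for each position and must win all $r$ games.

We use Spencer's discrepancy theorem [20]. It states that there is an absolute constant $K$ such that every $M\times M$ matrix $B$ with entries in $[-1,1]$ admits $\epsilon\in\{\pm1\}^M$ with $\|B\epsilon\|_\infty\le K\sqrt M$. Put $\kappa=s+K\sqrt M$.

**Theorem 3 (Classical bound for distributed sums).** At $\mathcal S=1$, we have $D_C^{\rm total}\ge n^{-r\kappa}$.

*Proof.* Fix a value of $\lambda$ with positive probability and one of the $r$ positions. In this proof $x_i$ denotes the sign in that position. Call a sender *ambiguous* if one of her messages has positive probability for two inputs with opposite signs. Let $J$ be the set of ambiguous senders, and suppose that $|J|\ge\kappa$.

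Apply Spencer's theorem to $H$ with all columns outside $[N]\setminus J$ set to zero. This gives signs $x_i$, for $i\in[N]\setminus J$, such that

$$
u_b=\sum_{i\in[N]\setminus J}H_{bi}x_i\quad\text{satisfies}\quad|u_b|\le K\sqrt M\quad\text{for all }b.
$$

Give these senders inputs with those signs, and fix messages of positive probability for them. For each sender in $J$, fix an ambiguous message. Let $(b,v)$ be an answer that has positive probability on this tuple of messages.

Since $N$ and $v$ are even, $v-u_b$ has the same parity as $|J|$. Also $|v-u_b|\le\kappa\le|J|$. Hence some choice of signs on $J$ satisfies $\sum_{i\in J}H_{bi}x_i=v-u_b$. Every choice of signs on $J$ is compatible with the fixed messages. The strategy therefore loses with positive probability, a contradiction.

So each position has fewer than $\kappa$ ambiguous senders. A sender who is ambiguous in no position has $D_i^\lambda=1$, and thus $\prod_iD_i^\lambda\ge n^{-r\kappa}$. Concavity of the logarithm now gives

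$$
\sum_i\ln D_i\ge\sum_\lambda\pi_\lambda\sum_i\ln D_i^\lambda\ge-r\kappa\ln n. \qquad ∎
$$

The quantum strategy encodes signs in weak coherent states, as in optical fingerprinting [21]. Photon counting alone would give no answer on the vacuum. We avoid this by interfering the vacuum with the one-photon states.

**Theorem 4 (Perfect quantum strategy for distributed sums).** There is a strategy with $r$ qubits per sender, $\mathcal S=1$ and $D_i\le(1+2/s)^r/n$.

*Proof.* First take $n=2$. Sender $S_i$ sends the coherent state of amplitude $x_i/s$. Her two states span a qubit and have overlap $e^{-2/s^2}$, so

$$
2D_i=1+\sqrt{1-e^{-4/s^2}}\le1+2/s .
$$

The receiver adds $M-N$ vacuum modes and applies the interferometer $H/\sqrt M$. The result is a product of coherent states with amplitudes $\gamma_b=h_b(\vec x)/(s\sqrt M)$. He then measures whether the total photon number is at least two.

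If it is, he counts photons, picks an occupied mode $b$, and outputs $(b,0)$. An occupied mode has $\gamma_b\ne0$, so he wins.

Otherwise the state is proportional to $|{\rm vac}\rangle+\sum_b\gamma_b|1_b\rangle$, where $|1_b\rangle$ has one photon in mode $b$. Define

$$
|\chi_{b,\pm}\rangle=\frac1{\sqrt2}\left(|1_b\rangle\mp\frac{|{\rm vac}\rangle}{\sqrt M}\right).
$$

The operators $|\chi_{b,\pm}\rangle\langle\chi_{b,\pm}|$ sum to the identity on this subspace, so they form a measurement. On outcome $(b,\pm)$ he outputs $(b,\pm s)$. The amplitude of that outcome is proportional to

$$
\gamma_b\mp\frac1{\sqrt M}=\frac{h_b(\vec x)\mp s}{s\sqrt M},
$$

which vanishes whenever the answer would lose.

For general $n$, run this protocol for each position. If $\sigma$ is optimal in (2) for one position, then $\sigma^{\otimes r}$ dominates every message and has trace at most $(1+2/s)^r$. ∎

Taking $s$ of order $\sqrt N$ brings the ratio within a factor $e^{O(\sqrt N)}$ of the ceiling, for fixed $n$. The next theorem shows that no task and no choice of states can avoid such a loss.

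**Theorem 5 (Limit on the advantage in any task).** For $N\ge n\ge2$,

$$
\mathcal R(N,n)\le n^N\exp\left(-\tfrac14\sqrt{N/n}\right).
$$

*Proof.* We simulate an arbitrary quantum strategy exactly. Let $\sigma_i$ be optimal in (2), and put $L_i=\mathrm{Tr}\,\sigma_i\ge1$ and $\Lambda=\sum_i\ln L_i$. The quantum cost is $n^{-N}e^\Lambda$. Let $k=\lceil\sqrt{N/n}\,\rceil$, so that $k\le2\sqrt{N/n}$.

If $\Lambda\ge N/(2nk)$, let all classical senders reveal their inputs. The ratio of costs is $n^Ne^{-\Lambda}$, which obeys the bound.

Otherwise, let $J$ index the $k$ smallest $L_i$. Then

$$
\sum_{i\in J}(1-1/L_i)\le\sum_{i\in J}\ln L_i\le\frac{k\Lambda}N<\frac1{2n}.
$$

Put $\Omega_i=\sum_x(\sigma_i-\rho_{i,x})$. On the systems in $J$ define

$$
V=\bigotimes_{i\in J}\sigma_i-\sum_{i\in J}\Omega_i\otimes\bigotimes_{i'\in J\setminus\{i\}}\sigma_{i'} .
$$

Expand $\bigotimes_J\sigma_i-\bigotimes_J\rho_{i,x_i}$ as a telescoping sum, and use $0\le\rho_{i,x}\le\sigma_i$ and $0\le\sigma_i-\rho_{i,x}\le\Omega_i$. This shows that $V\le\bigotimes_J\rho_{i,x_i}$ for all inputs. Moreover,

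$$
\mathrm{Tr}\,V=\Big(\prod_{i\in J}L_i\Big)\Big[1-n\sum_{i\in J}(1-1/L_i)\Big]\ge\frac12 .
$$

Fix the inputs outside $J$, and let $g(z)$ be the minimum of $p(z|\vec x)$ over the inputs in $J$. Then $g(z)\ge\mathrm{Tr}[M_z(V\otimes\bigotimes_{i\notin J}\rho_{i,x_i})]$, so $\sum_zg(z)\ge1/2$. Normalizing $g$ gives a distribution $p_0\le2p$ that does not depend on the inputs in $J$. Hence $p_1=2p-p_0$ is also a distribution, and $p=(p_0+p_1)/2$.

The classical parties toss a public fair coin. On heads, only the senders outside $J$ reveal their inputs, and the receiver samples $p_0$. On tails, everyone reveals, and he samples $p_1$. For $i\in J$ this gives $D_i=(1+1/n)/2\le3/4$. The ratio of costs is at most $n^N(3/4)^k\le n^Ne^{-k/4}$, which obeys the bound. ∎

**Corollary 2 (Optimal growth with the number of senders).** There is an absolute constant $C$ such that, for $N\ge n\ge2$,

$$
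n^Ne^{-C\sqrt N\,\ln^2n}\le\mathcal R(N,n)\le n^Ne^{-\frac14\sqrt{N/n}} .
$$

For binary inputs, the supremum of $A_C^{\rm total}/A_Q^{\rm total}$ is therefore $2^{N-\Theta(\sqrt N)}$. One qubit per sender attains this scaling.

*Proof.* For even $N$, take $s=2\lceil\sqrt N\,\rceil$. Theorems 3 and 4 give a ratio of at least $n^{N-r\kappa}e^{-r\sqrt N}$, with $\kappa=O(\sqrt N)$. For odd $N$, use the task on $N-1$ senders and absorb the lost factor $n$ into $C$. The upper bound is Theorem 5. ∎

The same task also recovers the order $2^N$ in the restricted comparison of Ref. [9]. Take $n=2$ and $N$ large and even, and let $s$ be the largest even integer with $\kappa\le N$. Without shared randomness, the proof of Theorem 3 forces some $A_i=1$. If all $A_i$ are equal, the ratio is then at least $2^Ne^{-2N/s}=2^Ne^{-2-o(1)}$.

## V. The extent of epistemic incompleteness

An ontological model assigns to each preparation $x$ a distribution $\mu(\xi|x)$ over ontic states $\xi$. The *ontic distinguishability* of $n$ preparations is $\frac1n\int\max_x\mu(\xi|x)\,d\xi$. An epistemically complete model would make it equal to the operational distinguishability [5,9].

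Under preparation independence, the ontic states of the senders act as classical messages [9]. The proof of Theorem 1 applies to them with sums over $m$ replaced by integrals.

**Observation.** In every preparation-independent model of the protocol in Theorem 2, each source has ontic distinguishability at least $1/8$, although its operational distinguishability is at most $2^{12}/n$. A single fixed measurement establishes this for all sources at once.

If the receiver may choose his measurement, one source suffices and preparation independence is not needed. For $n\ge3$, take $n$ anticommuting observables and the states $[(\mathbb I+\Gamma_a)/2^n]^{\otimes2}$. By (2), their distinguishability is at most $4/n$.

Every three of these states are antidistinguishable, because the receiver can prepare the test registers and port of Theorem 2 himself. Almost every ontic state is therefore compatible with at most two preparations, and the ontic distinguishability is at least $1/2$. The same argument applies to classical messages. The resulting ratio of at least $n/8$ removes the logarithmic loss in the construction of Ref. [7] and is optimal up to the constant.

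## VI. Conclusion

Two unentangled senders and a receiver without input already achieve, up to a constant, the largest advantage that total distinguishability permits. With binary inputs and many senders, the optimal advantage against the full convex set of classical strategies is $2^{N-\Theta(\sqrt N)}$.

Both separations are stated at perfect success, as is the PBR separation of Ref. [9]. Inequality (5) preserves the first one for errors up to $1/(2n)$, and the Appendix reaches constant error at a polylogarithmic price. We have not determined the optimal ratio at constant error. The coefficient of $\sqrt N$ also remains open, as does the precise behavior of $\mathcal R(N,n)$ when both parameters grow.

## Appendix: A task that tolerates constant error

We combine hidden matching [3] with a random code. Let $n$ be a sufficiently large power of two and put $f=\lceil16\ln n\rceil$. Let $d$ be the least power of two with $d\ge5f^2$, and put $k=\lceil33\ln d\rceil$.

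A *labelled edge* is a pair $\{u,v\}\subseteq[d]$ together with a bit. A string $c\in\{0,1\}^d$ satisfies it if $c_u\oplus c_v$ equals that bit. We choose strings $c(x)$, $x\in[n]$, with the following property:

(P) For every labelled forest with $f$ edges, fewer than $k$ inputs $x$ have $c(x)$ satisfying more than $3f/4$ of its edges.

To see that this is possible, draw the strings independently and uniformly. The parities along a forest are independent fair bits. By Hoeffding's inequality, a given string exceeds the threshold with probability at most $e^{-f/8}$. There are at most $d^{2f}$ labelled forests, so (P) fails with probability at most

$$
n^kd^{2f}e^{-kf/8}\le e^{f(2\ln d-k/16)}<1 .
$$

Fix $d/2$ edge-disjoint perfect matchings on $[d]$. Assign a matching $t(x)$ to each input, using each matching equally often. For every $i$, the receiver must output an edge of $t(x_{i+1})$ with a label satisfied by $c(x_i)$.

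**Theorem 6 (Advantage at constant error).** For $N\ge2$, a quantum strategy wins this task with certainty and has $D_i\le d^2/(2n)$. Every classical strategy obeys $\mathcal S\le\frac45+\frac k4D_i$ for each $i$. At $\mathcal S=9/10$, therefore,

$$
\frac{D_C^{\rm total}}{D_Q^{\rm total}}\ge\left(\frac{4n}{5kd^2}\right)^N=\left[\Omega\!\left(\frac{n}{\log^4n\,\log\log n}\right)\right]^N .
$$

*Proof.* A quantum sender transmits $d^{-1/2}\sum_u(-1)^{c_u(x)}|u\rangle\otimes|t(x)\rangle$. The dimension is $d^2/2$, so taking $\sigma=\mathbb I$ in (2) bounds $D_i$. The receiver reads $t(x_{i+1})$ and measures the first register of $S_i$ in the basis $(|u\rangle\pm|v\rangle)/\sqrt2$ given by the edges of that matching. The sign reveals the required parity.

For the classical bound, fix $\lambda$ and $i$, reveal the other inputs, and score only answer $i$. An optimal decoder assigns to each message $m$ one labelled edge from each matching. These $d/2$ edges are distinct and are tested with equal probability.

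Remove forests of exactly $f$ edges from this set for as long as possible. A graph with no such forest has at most $\binom f2\le d/10$ edges, so at most one fifth of the edges remain.

Let $P_m=\sum_xp(m|x)$. By (P), the satisfied fraction of each removed forest, summed over $x$ with weights $p(m|x)$, is at most $\frac34P_m+\frac k4\max_xp(m|x)$. For the remaining edges the corresponding sum is at most $P_m$. Averaging over all edges gives

$$
\mathcal S\le\frac1n\sum_m\left[\frac45P_m+\frac k4\max_xp(m|x)\right]=\frac45+\frac k4D_i^\lambda .
$$

Averaging over $\lambda$ proves the classical bound. At $\mathcal S=9/10$ it forces $D_i\ge2/(5k)$, which gives the ratio. ∎
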